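\documentclass[a4paper,oneside,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\s}{\sigma}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\begin{center}
{\huge A Dynamical Curie-Weiss Model of SOC:\\[2mm] Sharp Criterion and Heavy Tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
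\bigskip

\begin{abstract}
\noindent For Gaussian spins, Gorny proved that the sum of the spins in the dynamical Curie-Weiss model of self-organized criticality (SOC), rescaled by $n^{3/4}$ in space and $\sqrt n$ in time, converges to a diffusion with cubic drift. For spins of finite variance, we prove that such a limit holds if and only if the Stein kernel of the spin law is square integrable. Otherwise the rescaled sum is frozen, and this can happen with sub-Gaussian tails. For densities which vary regularly with index $-1-\alpha$, $2<\alpha\leq 4$, we find the correct scales and the limit. When $\alpha<4$ the exponents become $1-1/\alpha$ and $2/\alpha$, and the limit is a subdiffusive process built on an infinite system of particles. In each non-degenerate regime, the one-time marginals converge uniformly in time.
\end{abstract}

\section{Introduction}

Cerf and Gorny~\cite{CG} obtained a model of self-organized criticality (SOC) from the generalized Curie-Weiss model~\cite{EN} by replacing the inverse temperature with $n/(x_1^2+\dots+x_n^2)$, an estimator of its critical value. Under moment assumptions, the sum of the spins is of order $n^{3/4}$ and has a quartic limit law~\cite{CG,Gor16,GV}. Gorny~\cite{Gor17} then attached a Langevin dynamics to the model. He proved a critical fluctuation theorem for Gaussian spins, analogous to that of Dawson~\cite{Daw}, and predicted the same behaviour for general potentials. Collet, Gorny and Kraaij~\cite{CGK} obtained the corresponding moderate deviations, again for Gaussian spins. Both proofs use a two-dimensional Markovian reduction which is special to that case. Here we decide for which spin laws of finite variance the prediction is true, and we find what replaces it for heavy tails.\medskip

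\textbf{The model.} As in~\cite{Gor17}, the potential $\varphi:\R\to\R$ is even and $C^2$, with $e^{2\varphi}$ integrable and $x\varphi'(x)\leq C(1+x^2)$. We write $\rho$ for the probability density proportional to $e^{2\varphi}$. \emph{We assume throughout that its variance $\s^2$ is finite.} The process $X_n=(X_n^1,\dots,X_n^n)$ starts from independent spins of law $\rho$ and solves
\[dX_n^j=\varphi'(X_n^j)\,dt+\frac12\bigg(\frac{S_n}{T_n+1}-X_n^j\Big(\frac{S_n}{T_n+1}\Big)^2\bigg)dt+dB_j,\qquad 1\leq j\leq n,\]
where $S_n=\sum_jX_n^j$, $T_n=\sum_j(X_n^j)^2$ and the $B_j$ are independent Brownian motions. By theorem~3 of~\cite{Gor17}, the solution exists, is unique, and converges as $t\to\infty$ to its invariant law, whose density is proportional to
\[\exp\bigg(\frac12\frac{(x_1+\dots+x_n)^2}{x_1^2+\dots+x_n^2+1}\bigg)\prod_{j=1}^n\rho(x_j).\]
We denote by $S_n^\star$ the sum of the spins under this law.

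Let $\tau$ be the Stein kernel of $\rho$ (see~\cite{Sau}). We put
\[\tau(x)=\frac1{\rho(x)}\int_x^\infty z\rho(z)\,dz,\qquad D(r)=\int_{-r}^r\tau^2\rho,\qquad m_4(r)=\int_{-r}^rx^4\rho(x)\,dx,\]
and $D=D(\infty)$, $m_4=m_4(\infty)$. The identity $\int xf\rho=\int\tau f'\rho$, applied to $x^3$ truncated at $\pm r^3$, gives $m_4(r)\leq 9D(r)$. Convergence of processes always means convergence in distribution on $C([0,T],\R)$ for every $T>0$.

\begin{theo}\label{T1}
\textup{(i)} If $D<\infty$, then $(S_n(\sqrt n\,t)/n^{3/4},\,t\geq0)$ converges to the solution of
\[dz(t)=-\frac{m_4}{6\s^4D}\,z(t)^3\,dt+\frac{\s^2}{\sqrt D}\,dB(t),\qquad z(0)=0.\]
\textup{(ii)} If $D=\infty$, then it converges to the zero process.
\end{theo}

For Gaussian spins $\tau=\s^2$ and $m_4=3\s^4$, and (i) is theorem~1 of~\cite{Gor17}. Case~(ii) occurs whenever $m_4=\infty$, but also for some sub-Gaussian laws. Take
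\[\varphi(x)=-x^2\exp\big(3\sin\ln(1+x^2)\big),\]
and let $\ln(1+x^2)$ equal $2\pi j+\pi/2$ at $x_j>0$ and $2\pi j+3\pi/2$ at $x_j'>0$. Keeping only $[x_j',x_j'+1]$ in the integral defining $\tau$, we get $\tau^2\rho\geq\exp((2e^3-4e^{\pi-3}-o(1))x_j^2)$ on $[x_j,x_j+1]$. Thus $D=\infty$, although $S_n^\star/n^{3/4}$ has the usual quartic limit by theorem~4 of~\cite{Gor17}.\medskip

Suppose now that $\rho$ is regularly varying at infinity with index $-1-\alpha$, where $\alpha>2$. Then $\tau(x)\sim x^2/(\alpha-1)$, so $D<\infty$ if and only if $m_4<\infty$. Our main result treats all the remaining cases. For a sequence $b_n\to\infty$, we put
\[U_n(t)=\frac{b_n}{n\s^2}\,S_n(b_n^2t).\]

\begin{theo}\label{T2}
Let $\rho$ be regularly varying with index $-1-\alpha$, where $2<\alpha\leq4$, and let $m_4=\infty$.

\textup{(i)} If $\alpha=4$ and $b_n^4\sim n\,m_4(b_n)$, then $U_n$ converges to the solution of
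\[dz(t)=-\tfrac32\,z(t)^3\,dt+3\,dB(t),\qquad z(0)=0.\]

\textup{(ii)} If $\alpha<4$ and $nb_n\rho(b_n)\to1$, then $U_n$ converges to a continuous process starting from $0$, whose law depends only on $\alpha$ and is given by formula~\eqref{fdd} below.
\end{theo}

For the Student law with $\alpha$ degrees of freedom, the scales are therefore the following.
\[\begin{array}{c|ccc}
&\alpha>4&\alpha=4&2<\alpha<4\\\hline
\text{space}&n^{3/4}&n^{3/4}(\ln n)^{-1/4}&n^{1-1/\alpha}\\
\text{time}&n^{1/2}&(n\ln n)^{1/2}&n^{2/\alpha}
\end{array}\]
In the last column, the spins of size $b_n$ survive in the limit. They form an infinite cloud of Bessel-type particles, and the limit of $U_n$ is the field that this cloud exerts on itself.

We thus have three non-degenerate regimes:
\begin{itemize}
\item[(A)] $D<\infty$, with $b_n=(nm_4)^{1/4}$ and $\kappa=m_4/D$;
\item[(B)] the setting of theorem~\ref{T2}(i), with $\kappa=9$;
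\item[(C)] the setting of theorem~\ref{T2}(ii).
\end{itemize}
After a linear change of variables, theorems~\ref{T1}(i) and~\ref{T2}(i) both say that $U_n$ converges to the solution of
\begin{equation}\label{sde}
dz(t)=-\frac\kappa6\,z(t)^3\,dt+\sqrt\kappa\,dB(t),\qquad z(0)=0.
\end{equation}
In each regime we call $\Uc$ the limit of $U_n$. Let $\psi(z)=1-e^{-z^2/2}\cosh z$, and let $\pi$ be the probability density proportional to $e^{-\Lambda}$, where
\[\Lambda(u)=\frac{u^4}{12}\quad\text{in (A) and (B)},\qquad\Lambda(u)=|u|^\alpha\int_\R\frac{\psi(z)}{|z|^{1+\alpha}}\,dz\quad\text{in (C)}.\]

\begin{theo}\label{T3}
\textup{(i)} In the three regimes, $\sup_{t\geq0}|\E f(U_n(t))-\E f(\Uc(t))|\to0$ for every bounded Lipschitz function $f$, and all the following convergences in distribution hold:
\[\begin{array}{ccc}
U_n(t)&\xrightarrow{\ t\to\infty\ }&b_nS_n^\star/(n\s^2)\\[1mm]
\big\downarrow{\scriptstyle\,n\to\infty}&&\big\downarrow{\scriptstyle\,n\to\infty}\\[1mm]
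\Uc(t)&\xrightarrow{\ t\to\infty\ }&\pi
\end{array}\]
\textup{(ii)} In regime \textup{(C)}, the equilibrium mean square displacement $v(t)$ of the limiting dynamics, defined in section~\ref{limit}, satisfies $c\,t^{(\alpha-2)/2}\leq v(t)\leq C\,t^{(\alpha-2)/2}$ for $0<t\leq1$, with $c,C>0$.
\end{theo}

We do not identify the correct scales for $\alpha\leq2$, nor for irregular densities with $D=\infty$.

Several of our tools come from elsewhere. The auxiliary field of section~\ref{field} is a variant of the Hubbard-Stratonovich transformation, used at equilibrium in~\cite{EN,GV}. The variational approach to the convergence of semigroups is due to Mosco~\cite{Mos} and to Kuwae and Shioya~\cite{KS}; see~\cite{GKR} for its use with particle systems. Gradient forms on configuration spaces were developed in~\cite{Osa,AKR}. The condition $D<\infty$ is the $H^{-1}$ condition of Kipnis and Varadhan~\cite{KV} for a single free spin.\medskip

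Section~\ref{general} describes the equilibrium and constructs the limiting dynamics. Section~\ref{strategy} outlines the argument. Section~\ref{proof} treats the three non-degenerate regimes together, and section~\ref{frozen} proves theorem~\ref{T1}(ii). The classical results that we use are stated in the appendix.

\section{General results on the model and on its limit}\label{general}

From now on $n$ is large, and $c,C$ are positive constants independent of $n$. We fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

\subsection{The auxiliary field}\label{field}

Let $b=b_n\to\infty$ and $Y_n(t)=X_n(b^2t)/b$. Let $\mu_n$ be the invariant law of $Y_n$ and $P^n_t$ its semigroup. The process $Y_n$ is the reversible diffusion associated with the form
\[\Ec_n(F)=\frac12\int|\nabla F|^2\,d\mu_n,\qquad F\in H^1(\mu_n).\]
We put $\|F\|_{n,1}^2=\int F^2d\mu_n+\Ec_n(F)$. All our functions of $y\in\R^n$ are symmetric, so they are functions of the configuration $\xi=\sum_i\delta_{y_i}$. We write $\xi_\eps$ for the restriction of $\xi$ to $\{|y|>\eps\}$. For a finite configuration $\eta$, we write $|\eta|$, $S[\eta]$ and $T[\eta]$ for the number of its points, their sum and the sum of their squares. We have $U_n=(\vt H)(Y_n)$, where
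\[\vt(y)=\frac{1+b^2T[\xi]}{n\s^2},\qquad H(y)=\frac{b^2S[\xi]}{1+b^2T[\xi]}.\]
A direct computation gives
\begin{equation}\label{grad}
|\nabla\vt|^2\leq\frac{4b^2\vt}{n\s^2},\qquad|\nabla H|^2\leq\frac{b^4}{n\s^4\vt^2}.
\end{equation}

Let $\nu_n(dy)=nb\rho(by)\,dy$, a measure of mass $n$. We set
\[w_u(y)=e^{uy-u^2y^2/2}\leq\sqrt e,\qquad\Lambda_n(u)=\int\psi(uy)\,d\nu_n(y)=n-\int w_u\,d\nu_n.\]
The function $\psi$ is even, increasing on $\R_+$, comparable to $z^4\wedge1$, and equivalent to $z^4/12$ at $0$. Hence $\Lambda_n(b)/n$ is a constant in $(0,1)$, and
\begin{equation}\label{Lam}
c\,n(u/b)^4\,m_4(b/|u|)\leq\Lambda_n(u)\leq Cn(u/b)^2.
\end{equation}
Let $Q_u$ be the law of $n$ independent variables with law proportional to $w_u\nu_n$, and $\E_u$ the corresponding expectation. In particular $Q_0$ is the law of $Y_n(0)$. We introduce the finite measure
\[\mm_n(du,dy)=e^{-u^2/(2b^2)}\prod_{i=1}^nw_u(y_i)\,du\,Q_0(dy)\]
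and its normalization $\hm_n$. It can be disintegrated in two ways.\smallskip

$\star$ The $u$-marginal of $\mm_n$ has density $e^{-u^2/(2b^2)}(1-\Lambda_n(u)/n)^n$. Given $u$, the law of $y$ is $Q_u$.\smallskip

$\star$ The $y$-marginal is proportional to $\vt^{-1/2}\mu_n$. Given $y$, the field $u$ is Gaussian with mean $H$ and variance $b^2/(n\s^2\vt)$.\smallskip

For $|u|\leq b$, the one-site marginal of $Q_u$ is at most $C\nu_n/n$. If $k$ is bounded, $V=\sum_ik(y_i)$ and $p\geq2$, Rosenthal's inequality then gives
\begin{equation}\label{ros}
\|V-\E_uV\|_{L^p(Q_u)}+\Big\|\Big(\sum_ik(y_i)^2\Big)^{1/2}\Big\|_{L^p(Q_u)}\leq C_p\,N(k),\qquad N(k)=\|k\|_{L^2(\nu_n)}+\|k\|_\infty.
\end{equation}
If moreover $k$ is odd, then
\begin{equation}\label{mean}
\Big(1-\frac{\Lambda_n(u)}n\Big)\E_uV=\int k(y)\,e^{-u^2y^2/2}\sinh(uy)\,d\nu_n(y).
\end{equation}
We will use this formula with the bound $|e^{-z^2/2}\sinh z-z|\leq Cz^2$.

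\subsection{The equilibrium in the three regimes}

Let $\tau_n(y)=\tau(by)/b^2$ be the Stein kernel of $\nu_n$, and let
\[D_n(\eps)=\int_{-\eps}^\eps\tau_n^2\,d\nu_n=\frac{nD(\eps b)}{b^4},\qquad\beta_n^2=\int_{|y|>1}y^2\,d\nu_n.\]
In (B), Karamata's theorem shows that $D(r)\sim m_4(r)/9$ is slowly varying and that $r^2\int_r^\infty x^2\rho=o(m_4(r))$. Using dominated convergence in (A), we get in both regimes, for every $\eps>0$,
\begin{equation}\label{AB}
\int_{-\eps}^\eps y^4\,d\nu_n\to1,\qquad D_n(\eps)\to\frac1\kappa,\qquad\beta_n\to0.
\end{equation}
In (C), the density of $\nu_n$ converges locally uniformly on $\R\setminus\{0\}$ to that of $\nu(dy)=|y|^{-1-\alpha}dy$. By Karamata's theorem,
\begin{equation}\label{CC}
\int_{-\eps}^\eps y^4\,d\nu_n\to\int_{-\eps}^\eps y^4\,d\nu,\qquad\limsup_nD_n(\eps)\leq C\eps^{4-\alpha},\qquad\sup_n\beta_n<\infty.
\end{equation}
We put $s=1/2$ in (A) and (B). In (C) we fix $s\in(0,1/2]$ with $2+2s<\alpha$. In every case $n\geq cb^{2+2s}$.

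In (A) and (B) we put $\mu=\pi$. In (C), we let $\mu$ be the law of $(u,\xi)$, where $u$ has law $\pi$ and, given $u$, $\xi$ is a Poisson process on $\R\setminus\{0\}$ with intensity $w_u\nu$. We view $(u,\xi_\eps)$ as an element of the disjoint union of the open sets $O_{\eps,j}=\R\times\{|y|>\eps\}^j$, $j\geq0$. Up to a constant, its density under $\mu$ is
\begin{equation}\label{dens}
\frac1{j!}\exp\Big(uS[\eta]-\frac{u^2}2T[\eta]-\Psi_\eps(u)\Big)\prod_{y\in\eta}|y|^{-1-\alpha},\qquad\Psi_\eps(u)=\int_{-\eps}^\eps\psi(uy)\,d\nu(y).
\end{equation}

\begin{lem}\label{equil}
\textup{(a)} The density $\pi_n$ of $u$ under $\hm_n$ converges locally uniformly to $\pi$. Moreover $\pi_n(u)\leq Ce^{-c|u|}$ and $\hm_n(|u|>b)\leq Ce^{-cn}$.

\textup{(b)} In $\hm_n$-probability, $\vt\to1$ and $H-u\to0$. The density of $\mu_n$ with respect to the $y$-marginal of $\hm_n$ is $(1+o(1))\sqrt\vt$. It is bounded in $L^2(\hm_n)$ and tends to $1$ in $L^1(\hm_n)$.

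\textup{(c)} In \textup{(C)}, the density of $(u,\xi_\eps)$ under $\hm_n$ converges to its density under $\mu$, locally uniformly and in $L^1$.
\end{lem}

\begin{proof}
By \eqref{AB} and \eqref{CC}, $\Lambda_n\to\Lambda$, locally uniformly by monotonicity. By \eqref{Lam} and Potter's bound for $m_4(\cdot)$, we have $\Lambda_n(u)\geq cu^2$ for $1\leq|u|\leq b$. For $|u|\geq b$ we have $\Lambda_n(u)\geq cn$, and $cn+u^2/(2b^2)\geq c'|u|$. This proves (a).

For fixed $u$, the law of $by_1$ under $Q_u$ has a density with respect to $\rho$ which is bounded and tends to $1$. The weak law of large numbers for uniformly integrable arrays gives $\vt\to1$. Then $H-u\to0$ because $b^2/n\to0$. Next, $\E_u\vt\leq C(1-\Lambda_n(u)/n)^{-1}$, and the bounds above also apply to $(1-\Lambda_n/n)^{n-1}$. So $\int\vt\,d\hm_n\leq C$, and (b) follows.

Finally, the density of $(u,\xi_\eps)$ on $O_{\eps,j}$ under $\mm_n$ is
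\[e^{-u^2/(2b^2)}\binom nj\frac1{n^j}\bigg(1-\frac{\nu_n(|y|>\eps)+\int_{-\eps}^\eps\psi(uy)\,d\nu_n}n\bigg)^{n-j}\prod_{y\in\eta}w_u(y)\,nb\rho(by).\]
We pass to the limit and apply Scheff\'e's lemma.
\end{proof}

We put $\chi_n=\zeta((\vt-1)/\delta_n)$ and $\Omega_n=\{|\vt-1|\leq2\delta_n\}$. We choose $\delta_n\to0$ so slowly that $\sup|\nabla\chi_n|\to0$, which \eqref{grad} allows, and that $\chi_n=1$ with probability tending to $1$ under $Q_0$ and $\hm_n$. On $\Omega_n$, the density in (b) tends uniformly to $1$.

\subsection{The limiting dynamics}\label{limit}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$. In (A) and (B), let $\Cc=C_b^1(\R)$ and $\Ec(F)=\frac\kappa2\int F'^2d\pi$. The closure of this form has domain $H^1(\pi)$ and generates the diffusion \eqref{sde}.

In (C), fix a smooth odd function $k_0\neq0$, nonnegative on $\R_+$ and supported in $\{1\leq|y|\leq2\}$. Let
\[V_\eps(\xi)=\sum_{y\in\xi}k_0(y/\eps)\Big/\int yk_0(y/\eps)\,d\nu(y).\]
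The denominator equals $c\eps^{1-\alpha}$. Given $u$, the mean of $V_\eps$ is $u+O(\eps u^2)$ and its variance is $O(\eps^{\alpha-2})$. So, for $\eps\leq1$,
\begin{equation}\label{Veps}
\|V_\eps-u\|^2\leq C\eps^{\alpha-2},\qquad\int|\nabla V_\eps|^2d\mu\leq C\eps^{\alpha-4},
\end{equation}
where $\nabla$ is the gradient in the positions of the points. In particular \emph{$u$ is almost surely a function of $\xi$}.

Let $\Cc$ be the set of bounded functions $F(\xi)$ which depend only on $\xi_\eps$ for some $\eps>0$, such that $F(\delta_{y_1}+\dots+\delta_{y_j})$ is locally Lipschitz on $\R^j$ for every $j$, and $|\nabla F|^2\leq C(1+|\xi_\eps|)$. It is an algebra, stable under Lipschitz maps and dense in $L^2(\mu)$. For $F\in\Cc$ we put
\[\Ec(F)=\frac12\int|\nabla F|^2\,d\mu.\]
For $G\in L^2(\mu)$, we put $\Pi_\eps G=\E_\mu[G\,|\,\xi_\eps]$, $g_\eps=\E_\mu[G\,|\,u,\xi_\eps]$ and $\Ec^\eps(G)=\frac12\int|\nabla g_\eps|^2d\mu\in[0,\infty]$. The last gradient is taken at fixed $u$, in the sense of distributions on each $O_{\eps,j}$.

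\begin{lem}\label{clos}
In \textup{(C)}, the form $(\Ec,\Cc)$ is closable, and $\Ec(G)=\lim_{\eps\to0}\Ec^\eps(G)$ on the domain of its closure.
\end{lem}

\begin{proof}
The density \eqref{dens} is positive and continuous, so $\Ec^\eps$ is lower semicontinuous on $L^2(\mu)$. Given $u$, the configurations $\xi_\eps$ and $\xi-\xi_\eps$ are independent. Jensen's inequality thus gives $\Ec^\eps(F)\leq\Ec(F)$ for $F\in\Cc$, with equality for small $\eps$. If $(F_i)$ is an $\Ec$-Cauchy sequence in $\Cc$ which converges to $G$ in $L^2(\mu)$, then
\[\sup_\eps\Ec^\eps(G-F_i)\leq\liminf_j\Ec(F_j-F_i)\xrightarrow[i\to\infty]{}0.\]
Hence $\lim_i\Ec(F_i)=\lim_\eps\Ec^\eps(G)$, which proves both claims.
\end{proof}

In each regime, we denote the closure by $(\Ec,\Dc)$ and its Markov semigroup by $P_t$. We will prove that, for $0<t_1<\dots<t_m$ and bounded Lipschitz functions $f_j=f_j(u)$,
\begin{equation}\label{fdd}
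\E\prod_{j=1}^mf_j(\Uc(t_j))=\E_\mu\Big[P_{t_1}\big(f_1P_{t_2-t_1}(f_2\cdots P_{t_m-t_{m-1}}f_m)\big)\,\Big|\,u=0\Big].
\end{equation}
The right side is the value at $0$ of a version of the conditional expectation which is continuous near $0$; the existence of this version is part of the claim. In (A) and (B), \eqref{fdd} is the law of the solution of \eqref{sde}. The equilibrium mean square displacement is $v(t)=2\int u\,(u-P_tu)\,d\mu$.

In (C), an integration by parts shows that the generator acts on smooth cylinder functions as
\[\frac12\sum_{y\in\xi}\Big(\partial_y^2+\Big(-\frac{1+\alpha}y+u-u^2y\Big)\partial_y\Big).\]
Conditioning on $u=0$ amounts to starting from a Poisson process of intensity $\nu$. This expression of the generator does not determine the dynamics, since it is also compatible with a constant field $u$. The motion of $u$ is encoded in the domain $\Dc$, so we need a criterion for belonging to $\Dc$.

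For $u>0$, the function $\Psi_r'(u)=2u^{\alpha-1}\int_0^{ru}\psi'(z)z^{-\alpha}dz$ is increasing, so $\Psi_r$ is convex. By \eqref{dens} and the Brascamp-Lieb inequality, for nonempty $\eta$,
\begin{equation}\label{BL}
\Var_\mu(f(u)\,|\,\xi_r=\eta)\leq T[\eta]^{-1}\,\E_\mu[f'(u)^2\,|\,\xi_r=\eta].
\end{equation}
This remains true if $u$ is further conditioned to lie in an interval.

\begin{prop}\label{domain}
In \textup{(C)}, let $G\in L^2(\mu)$. If $\Ec^\eps(G)+\eps^{-2}\|G-\Pi_\eps G\|^2$ is bounded over $\eps\in(0,1]$, then $G\in\Dc$.
\end{prop}

\begin{proof}
The function $\Pi_rG$ is discontinuous when a point crosses $\pm r$, so we average over $r$. Let $K_\eps=\eps^{-1}\int_\eps^{2\eps}\Pi_r\,dr$. We claim that, if $g\in L^2(\mu)$ is a function of $(u,\xi_\eps)$ with $\Ec^\eps(g)<\infty$, then $K_\eps g\in\Dc$ and
\begin{equation}\label{key}
\Ec(K_\eps g)\leq C\big(\Ec^\eps(g)+\eps^{-2}\|g-\Pi_{2\eps}g\|^2\big),
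\end{equation}
with an absolute constant $C$. By cutoff, reflection at $|y_i|=\eps$ and mollification, we may assume that $g$ vanishes on all but finitely many $O_{\eps,j}$, and that on these it is the restriction of a smooth compactly supported function. Indeed such functions are dense for the norm $(\|g\|^2+\Ec^\eps(g))^{1/2}$, and $\Ec$ is closed.

Let $r\in[\eps,2\eps]$ and condition on $\xi_r=\eta$, with $\eta$ nonempty. Since $u\Psi_r'(u)\geq0$, an integration by parts in \eqref{dens} gives $T[\eta]\,\E_\mu[u^2|\eta]\leq1+S[\eta]\,\E_\mu[u|\eta]$. As $T[\eta]\geq r^2|\eta|$ and $T[\eta]\geq r|S[\eta]|$, it follows that $\E_\mu[u^2|\eta]\leq3/r^2$. By \eqref{BL},
\[\sum_{y\in\eta}\Var_\mu(u-u^2y\,|\,\eta)\leq\frac{2|\eta|}{T[\eta]}+8\,\E_\mu[u^2|\eta]\leq\frac{26}{r^2}.\]
The function $\Pi_rg(\eta)$ is continuous in $(r,\eta)$ and $C^1$ in the points of $\eta$. Differentiating \eqref{dens}, we find
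\[\partial_y\Pi_rg(\eta)=\E_\mu[\partial_yg\,|\,\eta]+\Cov_\mu(g,u-u^2y\,|\,\eta),\qquad y\in\eta.\]
Therefore
\begin{equation}\label{Pir}
|\nabla\Pi_rg|^2\leq2\,\E_\mu[|\nabla g|^2\,|\,\xi_r]+52\,r^{-2}\Var_\mu(g\,|\,\xi_r).
\end{equation}
A point $y$ belongs to $\xi_r$ exactly when $r<|y|$. Hence $K_\eps g$ is locally Lipschitz and, almost everywhere,
\[|\nabla K_\eps g|^2\leq\frac2\eps\int_\eps^{2\eps}|\nabla\Pi_rg|^2\,dr+\frac2{\eps^2}\sum_{y\in\xi,\ \eps<|y|<2\eps}\Delta_y^2,\]
where $\Delta_y$ is the jump of $r\mapsto\Pi_rg(\xi_r)$ at $r=|y|$. In particular $K_\eps g\in\Cc$. Now $r\mapsto\Pi_rg$ is a reversed martingale, so its increments are orthogonal. Fatou's lemma along a sequence of partitions of $[\eps,2\eps]$ gives
\[\E_\mu\sum\Delta_y^2\leq\|\Pi_\eps g-\Pi_{2\eps}g\|^2\leq\|g-\Pi_{2\eps}g\|^2.\]
Together with \eqref{Pir}, this proves \eqref{key}.

We apply \eqref{key} to $g=g_\eps$. We have $K_\eps g_\eps=K_\eps G$ and $\|g_\eps-\Pi_{2\eps}g_\eps\|\leq\|G-\Pi_{2\eps}G\|$. So $\Ec(K_\eps G)$ stays bounded while $K_\eps G\to G$ in $L^2(\mu)$. A closed form is lower semicontinuous, hence $G\in\Dc$.
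\end{proof}

\section{Strategy of proof}\label{strategy}

We prove the convergence of the forms $\Ec_n$, which requires no spectral gap for a single spin. There are two obstacles. First, $Q_0$ is asymptotically singular with respect to $\mu_n$. Second, in (B) and (C) the energy of $H$ diverges.\medskip

\textbf{Step 1:} We bound the derivative of $u\mapsto\E_uG$. This yields a trace inequality at $u=0$, which transfers equilibrium estimates to the initial law $Q_0$.\smallskip

\textbf{Step 2:} By chaining, we approximate $U_n$ uniformly on $[0,T]$ by linear statistics of bounded energy.\smallskip

\textbf{Step 3:} We prove that the semigroups converge. In (C), step~1 provides the hypothesis of proposition~\ref{domain}.\smallskip

\textbf{Step 4:} We deduce that $(U_n)$ is tight.\smallskip

\textbf{Step 5:} We identify the limit and study its behaviour for large and small times.\medskip

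When $D=\infty$ and $b=n^{1/4}$, the constant in the trace inequality diverges. We show in section~\ref{frozen} that the energy needed to move the field vanishes fast enough to compensate for this.

\section{Proof of theorems~\ref{T1}(i), \ref{T2} and~\ref{T3}}\label{proof}

\subsection*{Step 1: Dependence on the field}

\begin{lem}\label{score}
Let $R\geq1$ and let $G\in H^1(\R^n)$ be bounded with compact support.

\textup{(a)} For $|u|\leq R$,
\[\Big|\frac d{du}\E_uG\Big|\leq a_n\big(\E_u|\nabla G|^2\big)^{1/2}+C\beta_n\big(\E_uG^2\big)^{1/2},\]
where $a_n=a_n(R)$ is bounded, and $a_n^2\to1/\kappa$ in \textup{(A)} and \textup{(B)}.

\textup{(b)} In \textup{(C)}, let $\eps>0$ and $g=\E_u[G\,|\,\xi_\eps]$. For $n\geq n_0(\eps,R)$ and $|u|\leq R/\eps$,
\[\E_u[(G-g)^2\,|\,\xi_\eps]+\eps^{\alpha-2}(\partial_ug)^2\leq C_R\,\eps^2\,\E_u[|\nabla G|^2\,|\,\xi_\eps].\]
\end{lem}

\begin{proof}
Let $I=[-\eps,\eps]$ and $|u|\leq R/\eps$. Let $p_u$ be the probability density on $I$ proportional to $w_u\nu_n$. We put $h_u(y)=\partial_u\ln w_u(y)=y-uy^2$, $c_u=\int_Ih_up_u$ and
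\[f_u(y)=\frac1{p_u(y)}\int_y^\eps(h_u-c_u)\,p_u\quad\text{on }I,\qquad f_u=0\quad\text{outside }I.\]
Since $f_u(\pm\eps)=0$, we have $\int_IF(h_u-c_u)p_u=\int_IF'f_up_u$ for $F\in H^1(I)$.

We now bound $f_u$. The inequality $|z|e^{(1-z^2)/2}\leq1$, with $z=1-uy$, gives $|h_u|w_u\leq|y|$. Next, $\int_Iw_u\,d\nu_n=n-O(1)$ and, because $|\psi'(z)|\leq C|z|^3$,
\[\int_Ih_uw_u\,d\nu_n=-\int_Iy\psi'(uy)\,d\nu_n=O(1).\]
So $c_u=O(1/n)$. Finally $\nu_n([y,\infty))\leq Cb\int_y^\infty z\,d\nu_n(z)$ for $y\geq0$, since the mean of $\rho$ conditioned on $[x,\infty)$ increases with $x$. These three facts give $|f_u|w_u\leq(1+O(b/n))\tau_n$ on $[0,\eps]$. The same bound holds on $[-\eps,0]$, by integrating from $-\eps$. Hence, uniformly in $u$,
\begin{equation}\label{fu}
n\int_If_u^2\,p_u\leq(1+o(1))\int_I\frac{\tau_n^2}{w_u}\,d\nu_n.
\end{equation}
The right side tends to $1/\kappa$ in (A) and (B), by \eqref{AB}. In (C) it is eventually at most $C_R\eps^{4-\alpha}$, by \eqref{CC}.

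For (a), we take $\eps=1$ and write
\[\frac d{du}\E_uG=\Cov_u\Big(G,\sum_ih_u(y_i)\Big)=\E_u\sum_if_u(y_i)\,\partial_iG+\Cov_u\Big(G,\sum_i(h_u(y_i)-c_u)\ind{|y_i|>1}\Big).\]
We conclude by the Cauchy-Schwarz inequality, \eqref{fu} and $h_u^2w_u\leq Cy^2$.

For (b), note that given $\xi_\eps$ the other points are independent with law $p_u$. So $\partial_ug=\E_u[\sum_if_u(y_i)\partial_iG\,|\,\xi_\eps]$, and \eqref{fu} bounds the second term. By Karamata's theorem, $\int_x^\infty\rho\cdot\int_0^x1/\rho\leq C(1+x^2)$. Since $w_u$ is bounded above and below on $I$ by constants depending on $R$, Muckenhoupt's inequality shows that $p_u$ has Poincar\'e constant at most $C_R(\eps^2+b^{-2})$. Tensorization bounds the first term.
\end{proof}

Let $G\in H^1(\mu_n)$ be bounded and let $\gamma(u)=\E_u[\chi_nG]$. Lemmas~\ref{equil} and~\ref{score}(a), and then the embedding of $H^1(-1,1)$ in $C([-1,1])$, give the trace inequality
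\begin{equation}\label{trace}
\|\gamma\|_{H^1(-1,1)}\leq C\|G\|_{n,1},\qquad|\E_0G|\leq C\|G\|_{n,1}+o(1)\|G\|_\infty.
\end{equation}
Let $F\in H^1(\mu_n)$ be continuous and $A=\{|F|>\delta\}$. The equilibrium potential $e_A$ (see the appendix) satisfies $\|e_A\|_{n,1}\leq\|F\|_{n,1}/\delta$. Applying \eqref{trace} to $e_A$, we obtain
\begin{equation}\label{hit}
\P\Big(\sup_{t\leq T}|F(Y_n(t))|>\delta\Big)\leq e^T\big(C\|F\|_{n,1}/\delta+o(1)\big),
\end{equation}
where $o(1)$ does not depend on $F$ or $\delta$. The choice $F=1-\chi_n$ shows that, with probability tending to $1$, $Y_n$ stays in $\{\chi_n\geq1/2\}\subset\Omega_n$ up to time $T$.

\subsection*{Step 2: Approximation by linear statistics}

\begin{lem}\label{est}
There are Lipschitz functions $V_{n,\eps}$, $1/b\leq\eps\leq1$, such that for every $p\geq2$
\begin{equation}\label{estb}
\|V_{n,\eps}-u\|_{L^p(\hm_n)}\leq C_p\,\eps^s,\qquad\|\nabla V_{n,\eps}\|_{L^p(\hm_n)}\leq C_p/\eps.
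\end{equation}
In \textup{(C)}, $V_{n,\eps}=(1+o(1))V_\eps$ for fixed $\eps$. In \textup{(A)} and \textup{(B)}, there is a sequence $\eps_n\to0$ such that $W_n=V_{n,\eps_n}$ satisfies $|\nabla W_n|^2\to\kappa$ in every $L^p(\hm_n)$.
\end{lem}

\begin{proof}
We take $V_{n,\eps}=\sum_ik(y_i)$, with $k$ odd and $\int yk\,d\nu_n=1$. For $|u|\leq b$, \eqref{Lam} and \eqref{mean} give
\[|\E_uV_{n,\eps}-u|\leq Cu^2\int y^2|k|\,d\nu_n+C|u|^3/b^2.\]
The event $\{|u|>b\}$ is exponentially unlikely and $u$ has bounded moments. By \eqref{ros}, the bounds \eqref{estb} will therefore follow from
\begin{equation}\label{kb}
\int y^2|k|\,d\nu_n+N(k)\leq C\eps^s,\qquad N(k')\leq C/\eps.
\end{equation}

In (C), let $k$ be proportional to $k_0(\cdot/\eps)$. Potter's bound gives $L:=\nu_n(\eps\leq|y|\leq2\eps)\geq c\eps^{-2-2s}$. Moreover $\int yk_0(y/\eps)\,d\nu_n\geq c\eps L$. So $\int y^2|k|\,d\nu_n\leq2\eps$ and $N(k)+\eps N(k')\leq C/(\eps\sqrt L)\leq C\eps^s$.

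In (B), let
\begin{equation}\label{kB}
k(y)=\frac1{D_n(\eps)}\int_0^y\tau_n(z)\ind{|z|\leq\eps}\,dz.
\end{equation}
Then $\int yk\,d\nu_n=\int\tau_nk'\,d\nu_n=1$ and $\int k'^2d\nu_n=1/D_n(\eps)$. As $\tau_n$ is comparable to $y^2+b^{-2}$, we have $|k|\leq C\eps(\tau_n\wedge\eps^2)/D_n(\eps)$. The theorems of Potter and Karamata give $D_n(\eps)\geq c\eps$ and $\eps^2\int_{|y|>\eps}y^2d\nu_n\leq CD_n(\eps)$. Hence $\int y^2|k|\,d\nu_n$, $\int k^2d\nu_n$, $\|k\|_\infty$ and $\|k'\|_\infty$ are all at most $C\eps$, which proves \eqref{kb}. We choose $\eps_n\to0$ so slowly that $D_n(\eps_n)\to1/\kappa$.

In (A), let $r_n\to\infty$ so slowly that $r_n+\max_{[0,r_n]}\tau\leq\ln n$, and let $\eps_n=r_n/b$. For every $\eps$ we use the same function $k$, namely \eqref{kB} with $\eps_n$ in place of $\eps$. We have $D_n(\eps_n)\to1/\kappa$, $\|k'\|_\infty\leq Cb^{-2}\ln n$ and $\|k\|_\infty\leq Cb^{-3}(\ln n)^2$. Since $n=b^4/m_4$, \eqref{kb} holds again.

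In both (A) and (B), the function $k$ defining $W_n$ satisfies $\int k'^2d\nu_n\to\kappa$ and $\|k'\|_\infty\to0$, and the support of $k'$ shrinks to $0$. For fixed $u$, the mean of $|\nabla W_n|^2$ under $Q_u$ thus tends to $\kappa$ and its variance to $0$. Its moments are bounded by \eqref{ros}, which proves the last claim.
\end{proof}

\begin{lem}\label{chain}
For fixed $T$, uniformly in $\eps\in[1/b,1]$,
\[\P\Big(\sup_{t\leq T}|H-V_{n,\eps}|(Y_n(t))>C\eps^{s/2}\Big)\leq C\eps+o(1).\]
\end{lem}

\begin{proof}
Let $r_j=2^{-j}\eps$ and let $J$ be the first index with $r_J<1/b$. Put $Z_j=V_{n,r_j}$ for $j<J$ and $Z_J=H$. On $\Omega_n$ we have $|\nabla H|\leq Cb$ by \eqref{grad}, and $H-u$ is conditionally a centered Gaussian variable with variance at most $Cb^{-2s}$. So each $Z_j$ satisfies \eqref{estb} at level $r_j$ when the norms are restricted to $\Omega_n$. For $j<J$, let
\[\Phi_j=1\wedge\big(r_j^{-s/2}|Z_{j+1}-Z_j|-1\big)_+.\]
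Markov's inequality gives $\hm_n(\Omega_n,\,\Phi_j>0)\leq C_pr_j^{sp/2}$. By the Cauchy-Schwarz inequality,
\[\|\chi_n\Phi_j\|_{n,1}^2\leq C_p\,r_j^{-2-s+sp/4}\leq Cr_j^2\]
for $p$ large. Thus $F=\chi_n\sum_j\Phi_j$ satisfies $\|F\|_{n,1}\leq C\eps$. Where $\chi_n\geq1/2$ and $F\leq1/3$, every $\Phi_j$ is less than $1$, so that $|H-V_{n,\eps}|\leq2\sum_jr_j^{s/2}$. We conclude by \eqref{hit}.
\end{proof}

\subsection*{Step 3: Convergence of the semigroups}

To $F\in\Cc$ we associate the function $F^{(n)}$ on $\R^n$ equal to $F(W_n)$ in (A) and (B), and to $F(\xi)$ in (C). This map preserves sums and products. Lemmas~\ref{equil} and~\ref{est} give
\begin{equation}\label{limsup}
\int F^{(n)}d\mu_n\to\int F\,d\mu,\qquad\Ec_n(F^{(n)})\to\Ec(F).
\end{equation}
In (C) we also use here that $|\xi_\eps|$ has bounded moments, by \eqref{ros}.

We say that a \emph{uniformly bounded} sequence $(G_n)$ converges weakly to $G\in L^\infty(\mu)$ if $\int G_nF^{(n)}d\mu_n\to\int GF\,d\mu$ for all $F\in\Cc$. It converges strongly if in addition $\|G_n\|_{L^2(\mu_n)}\to\|G\|$; then $\|G_n-F^{(n)}\|_{L^2(\mu_n)}\to\|G-F\|$ for all $F\in\Cc$. Every uniformly bounded sequence has a weakly convergent subsequence. Strong convergence is preserved by sums and products, and the scalar product of a weakly and a strongly convergent sequence converges.

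If $G_n\to G$ weakly, then
\begin{equation}\label{test}
\int\chi_nG_n\Phi\,d\hm_n\to\int G\Phi\,d\mu
\end{equation}
for $\Phi=\Phi(u)$ in $C_b^1(\R)$ and, in (C), for every bounded measurable $\Phi(u,\xi_\eps)$. In (A) and (B) this holds because $W_n-u\to0$. In (C) it follows from lemma~\ref{equil}(c) and the density of $\Cc$ in $L^1(\mu)$.

\begin{prop}\label{liminf}
Suppose that $G_n\to G$ weakly and that $E=\liminf\Ec_n(G_n)$ is finite. Then $G\in\Dc$ and $\Ec(G)\leq E$. If $E=0$, then $G$ is constant. In \textup{(C)}, for $\eps\leq1$,
\begin{equation}\label{poinc}
\|G-\Pi_\eps G\|^2\leq C\eps^2\big(E+\|G\|_\infty^2\big).
\end{equation}
\end{prop}

\begin{proof}
We pass to a subsequence and replace $G_n$ by $\chi_nG_n$. Then $\limsup\frac12\int|\nabla G_n|^2d\hm_n\leq E$.

In (A) and (B), let $\gamma_n(u)=\E_uG_n$. By \eqref{test}, $\gamma_n\to G$ weakly in $L^2(-R,R)$ for every $R$. Lemma~\ref{score}(a) gives $\limsup\frac\kappa2\int_{-R}^R\gamma_n'^2\,\pi_n\leq E$. The claims follow by lower semicontinuity, on letting $R\to\infty$.

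In (C), let $g_{n,\eps}=\E_u[G_n\,|\,\xi_\eps]$. By \eqref{test} and lemma~\ref{equil}(c), $g_{n,\eps}\to g_\eps$ weakly-$*$ on each $O_{\eps,j}$. Since $Q_u$ is a product measure, $|\nabla g_{n,\eps}|^2\leq\E_u[|\nabla G_n|^2\,|\,\xi_\eps]$. The densities converge locally uniformly, so lower semicontinuity gives $\Ec^\eps(G)\leq E$. Likewise lemma~\ref{score}(b) gives, for all $\eps>0$ and $R\geq1$,
\begin{equation}\label{two}
\int_{|u|\leq R/\eps}\Big((G-g_\eps)^2+\eps^{\alpha-2}(\partial_ug_\eps)^2\Big)d\mu\leq C_R\,\eps^2E.
\end{equation}
To pass to the limit in the first term, we test $G_n-g_{n,\eps}$ against bounded functions of $(u,\xi_{\eps'})$, $\eps'<\eps$, supported in $\{|u|\leq R/\eps\}$.

Let $\eps\leq1$. Given $u$ with $|u|\leq1/\eps$, the number $|\xi_\eps|$ is a Poisson variable with mean at least $2c\eps^{-\alpha}$. By Chebyshev's inequality, the event
\[\{|u|\leq1/\eps\}\cap\{T[\xi_\eps]\geq c\eps^{2-\alpha}\}\]
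has probability at least $1-C\eps^2$. Let $\bar g(\xi_\eps)$ be the conditional mean of $g_\eps$ given $\xi_\eps$ and $\{|u|\leq1/\eps\}$. By \eqref{BL} and \eqref{two} with $R=1$, the integral of $(G-\bar g)^2$ over this event is at most $C\eps^2E$. Over its complement it is at most $C\eps^2\|G\|_\infty^2$. This proves \eqref{poinc}. Proposition~\ref{domain} now shows that $G\in\Dc$, and lemma~\ref{clos} that $\Ec(G)\leq E$.

If $E=0$, we let $R\to\infty$ in \eqref{two} and find that $G$ is a function of $\xi_\eps$ for every $\eps>0$. As $\eps\to\infty$, $\xi_\eps$ is empty with probability tending to $1$. So $G$ is constant.
\end{proof}

By \eqref{limsup}, truncation and a diagonal argument, every bounded $G\in\Dc$ is the strong limit of a sequence with $\limsup\Ec_n(G_n)\leq\Ec(G)$. So \eqref{poinc} holds with $E=\Ec(G)$, and bounded functions of zero energy are constant.

Let $R^n_\lambda$ and $R_\lambda$ be the resolvents of $P^n_t$ and $P_t$.

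\begin{prop}\label{semi}
If $F_n\to F$ strongly, then $P_t^nF_n\to P_tF$ and $R^n_\lambda F_n\to R_\lambda F$ strongly, for all $t,\lambda>0$.
\end{prop}

\begin{proof}
The function $G_n=R_1^nF_n$ is bounded by $\|F_n\|_\infty$ and minimizes $\|G\|_{n,1}^2-2\int F_nG\,d\mu_n$. We compare it with $\Phi^{(n)}$ for $\Phi\in\Cc$. By \eqref{limsup} and proposition~\ref{liminf}, any weak limit point of $(G_n)$ minimizes $\|G\|^2+\Ec(G)-2\int FG\,d\mu$ over $\Dc$, and the minima converge. So the limit is $R_1F$. Since the norm and the energy are both lower semicontinuous, the norms converge, and the convergence is strong. The result extends to polynomials in $R_1^n$. Finally, $P_t^n$ and $R_\lambda^n$ are fixed continuous functions of $R_1^n$, whose spectrum lies in $[0,1]$. We conclude by the Weierstrass theorem.
\end{proof}

\subsection*{Step 4: Tightness}

We follow the idea of theorem~9.4 in chapter~3 of~\cite{EK}. Let $F\in\Cc$, $F_n=F^{(n)}$ and $G_n=\lambda R_\lambda^nF_n$. The resolvent equation gives
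\[\Ec_n(F_n-G_n)=\Ec_n(F_n)-\lambda\int(F_n-G_n)(2F_n-G_n)\,d\mu_n.\]
By \eqref{limsup} and proposition~\ref{semi}, $\|F_n-G_n\|_{n,1}^2$ converges to $\|F-\lambda R_\lambda F\|^2+\Ec(F-\lambda R_\lambda F)$, which tends to $0$ as $\lambda\to\infty$. The function $F_n-G_n$ is continuous and bounded by $2\|F\|_\infty$. So \eqref{hit} yields
\[\lim_{\lambda\to\infty}\limsup_n\,d_{n,\lambda}=0,\qquad\text{where }d_{n,\lambda}=\E\sup_{t\leq T+1}|F_n-G_n|(Y_n(t)).\]
Moreover $G_n(Y_n(t))-\lambda\int_0^t(G_n-F_n)(Y_n(r))\,dr$ is a martingale. Put $Z(t)=F_n(Y_n(t))$. For any stopping time $\theta\leq T$ and any $h\leq1$, we obtain
\[\E\big|\E[Z(\theta+h)-Z(\theta)\,|\,\mathcal F_\theta]\big|\leq2\lambda h\|F\|_\infty+2d_{n,\lambda}.\]
The same argument applies to $F^2\in\Cc$. From $(z'-z)^2=z'^2-z^2-2z(z'-z)$, we deduce
\[\lim_{h_0\to0}\limsup_n\sup_{\theta\leq T,\,h\leq h_0}\E\big(Z(\theta+h)-Z(\theta)\big)^2=0.\]
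By Aldous' criterion, the processes $F^{(n)}(Y_n)$ are tight in $C([0,T],\R)$.

We apply this to smooth truncations of $W_n$ in (A) and (B), and of $V_\eps$, with $\eps$ fixed, in (C). The functions $W_n$ and $V_\eps$ have bounded norms $\|\cdot\|_{n,1}$, so \eqref{hit} removes the truncation. Lemma~\ref{chain} then shows that $H(Y_n)$ is tight. Since $\vt(Y_n)\to1$ uniformly on $[0,T]$ in probability, the sequence $U_n=(\vt H)(Y_n)$ is tight.

\subsection*{Step 5: Identification and properties of the limit}

\textbf{Proof of theorems~\ref{T1}(i) and~\ref{T2}.} The variance of $U_n(0)$ is $b^2/(n\s^2)$, so $U_n(0)\to0$. With the notation of \eqref{fdd}, lemma~\ref{equil} shows that $f_{j,n}=f_j(\vt H)$ converges strongly to $f_j(u)$. By proposition~\ref{semi},
\[G_n=P^n_{t_1}\big(f_{1,n}P^n_{t_2-t_1}(f_{2,n}\cdots P^n_{t_m-t_{m-1}}f_{m,n})\big)\]
converges strongly to the function $G$ inside the conditional expectation in \eqref{fdd}. Since $t_1>0$, the spectral theorem shows that $\|G_n\|_{n,1}$ is bounded. By \eqref{trace}, the functions $\gamma_n(u)=\E_u[\chi_nG_n]$ are relatively compact in $C([-1,1])$. By \eqref{test}, every limit point is a version of $\E_\mu[G\,|\,u]$. Hence there is a continuous version $\gamma$, and
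\[\E\prod_{j=1}^mf_j(U_n(t_j))=\E_0G_n=\gamma_n(0)+o(1)\longrightarrow\gamma(0).\]
Together with step~4, this proves that $U_n$ converges to a continuous process which satisfies \eqref{fdd}.\qed\medskip

\textbf{Proof of theorem~\ref{T3}(i).} The upper arrow is theorem~3 of~\cite{Gor17}, and the right arrow follows from lemma~\ref{equil}. Let $F_n=f(\vt H)-\int f(\vt H)\,d\mu_n$, which converges strongly to $F=f-\int f\,d\pi$. By \eqref{trace}, the spectral theorem and proposition~\ref{semi},
\[\limsup_n\sup_{t\geq t_0+1}|\E_0P_t^nF_n|\leq C\lim_n\|P_{t_0}^nF_n\|_{L^2(\mu_n)}=C\|P_{t_0}F\|.\]
As $t_0\to\infty$, $P_{t_0}F$ converges in $L^2(\mu)$ to a bounded centered function of zero energy, that is, to $0$. So, for $t_0$ large and then $n$ large, both $\E f(U_n(t))$ and its limit $\E f(\Uc(t))$ are close to $\int f\,d\pi$, uniformly in $t\geq t_0+1$. On $[0,t_0+1]$, uniform convergence follows from the convergence of the processes.\qed\medskip

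\textbf{Proof of theorem~\ref{T3}(ii).} The functions $1-e^{-x}$ and $x/(1+x)$ are comparable on $\R_+$. By the spectral theorem, $v(t)$ is therefore comparable to
\[\inf_{F\in\Dc}\big(\|u-F\|^2+t\,\Ec(F)\big).\]
Put $\eps=\sqrt t$. By truncation $V_\eps\in\Dc$, and the upper bound follows from \eqref{Veps}.

For the lower bound, write $e^{-q}$ for the density of $u$ given $\xi_\eps$. Integrating by parts, $\E_\mu[(u-\Pi_\eps u)q'(u)]=1$ and $\E_\mu[q'(u)^2]=\E_\mu[q''(u)]$. By \eqref{dens} and $|\psi''(z)|\leq Cz^2$,
\[\E_\mu[q''(u)]=\E_\mu\big[T[\xi_\eps]+\Psi_\eps''(u)\big]\leq C\eps^{2-\alpha}.\]
Hence $\|u-\Pi_\eps u\|^2\geq c\eps^{\alpha-2}$. Let $F\in\Dc$ and let $\bar F$ be its truncation at $\pm\eps^{-(4-\alpha)/4}$. The tails of $\pi$ give $\|u-\bar F\|\leq\|u-F\|+C\eps$. Applying \eqref{poinc} to $\bar F$, we obtain
\[c\eps^{\alpha-2}\leq2\|u-\bar F\|^2+2\|\bar F-\Pi_\eps\bar F\|^2\leq C\big(\|u-F\|^2+\eps^2\Ec(F)+\eps^{\alpha/2}\big).\]
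As $\alpha/2>\alpha-2$, this proves the lower bound for small $t$. It extends to $t\leq1$ because $v$ is nondecreasing.\qed

\section{Proof of theorem~\ref{T1}(ii)}\label{frozen}

We now assume only that $\s^2<\infty$ and $D=\infty$, and we use section~\ref{field} with $b=n^{1/4}$. By \eqref{Lam}, $\Lambda_n(u)\geq c(u^4\wedge n)$, so the total mass of $\mm_n$ is bounded.

Let $I=[-1,1]$. Let $k$ be the minimizer of $\int_I((k-y)^2+k'^2/2)\,d\nu_n$ over $H^1(I)$, extended by constants to a continuous function on $\R$. It is odd by uniqueness, and $|k|\leq1$ by truncation. It satisfies
\begin{equation}\label{euler}
\forall f\in H^1(I)\qquad\int_I\big(kf+\tfrac12k'f'\big)\,d\nu_n=\int_Iyf\,d\nu_n,
\end{equation}
so it is Lipschitz. We put
\[K=\int_Iyk\,d\nu_n=\int_I\big(k^2+\tfrac12k'^2\big)\,d\nu_n=\sup_f\frac{(\int_Iyf\,d\nu_n)^2}{\int_I(f^2+f'^2/2)\,d\nu_n}\leq\s^2\sqrt n.\]
The choice $f(y)=y^3$ gives $\int_Iy^4d\nu_n\leq6K$. The choice $f(y)=\int_0^{by}\tau\ind{[-r,r]}$ gives $\liminf_nK\geq2D(r)$ for every $r$. Hence $K\to\infty$.

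To handle the large spins, we introduce the weight
\[\omega(y)=\Big(K+4\sum_i\big(|y_i|-\tfrac12\big)_+^2\Big)^{1/2}.\]
It satisfies $\omega^2\geq K+T[\xi_1]$ and $|\nabla\omega|\leq2$, so that $|\nabla\omega^{1/2}|^2\leq K^{-1/2}$.

\begin{lem}\label{wtrace}
For every bounded $G\in H^1(\R^n)$ with compact support,
\[(\E_0G)^2\leq C\int\omega\,\big(G^2+|\nabla G|^2\big)\,d\mm_n.\]
\end{lem}

\begin{proof}
Let $g(u,\eta)=\E_u[G\,|\,\xi_1=\eta]$, with $|u|\leq1$. Its derivative in $u$ is the conditional covariance of $G$ and $\sum_{y_i\in I}(y_i-uy_i^2)$. We apply \eqref{euler} to $(G-g)w_u$ in each coordinate lying in $I$. With $r_u=k+\frac u2(1-uy)k'-uy^2$, we get
\[\partial_ug=\E_u\Big[\sum_{y_i\in I}\Big(\tfrac12k'(y_i)\,\partial_iG+(G-g)\,r_u(y_i)\Big)\,\Big|\,\eta\Big].\]
These coordinates are conditionally independent, and $\int_I(k'^2+r_u^2)\,d\nu_n\leq CK$. Therefore $(\partial_ug)^2\leq CK\,\E_u[G^2+|\nabla G|^2\,|\,\eta]$.

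Let $\ell=(K+T[\eta])^{-1/2}$, and let $L$ be an interval of length $\ell$, with endpoint $0$, on which $uS[\eta]\geq0$. Since $\ell K\leq1/\ell\leq\omega$,
\[g(0,\eta)^2\leq\frac2\ell\int_Lg^2\,du+2\ell\int_L(\partial_ug)^2du\leq C\int_L\E_u\big[\omega(G^2+|\nabla G|^2)\,\big|\,\eta\big]\,du.\]
Under $\mm_n$, the density of $(u,\xi_1)$ with respect to $du\,Q_0(\xi_1\in d\eta)$ is
\[\exp\Big(-\frac{u^2}{2b^2}+uS[\eta]-\frac{u^2}2T[\eta]\Big)\bigg(1-\frac{\int_I\psi(uy)\,d\nu_n}{\nu_n(I)}\bigg)^{n-|\eta|}.\]
For $u\in L$ it is at least $c$, because $\int_I\psi(uy)\,d\nu_n\leq C\ell^4K\leq C$. We conclude by integrating in $\eta$ and using Jensen's inequality.
\end{proof}

Fix $\delta>0$; from now on the constants may depend on $\delta$. We put $V=K^{-1}\sum_ik(y_i)$, $\Omega=\{|\vt-1|\leq1/2\}$, $\chi=\zeta(4(\vt-1))$ and
\[J_0=\max\Big\{\zeta\Big(\frac H\delta\Big),\ \zeta\Big(\frac V{3\delta}\Big)\zeta\Big(\frac H{7\delta}\Big)\Big\}.\]
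The function $J_0$ equals $1$ on $\{|H|\leq\delta\}$, $0$ on $\{|H|\geq14\delta\}$, and $\zeta(V/(3\delta))$ on $\{|V-H|<\delta\}$. By \eqref{grad}, $|\nabla H|\leq C$ on $\Omega$. So, almost everywhere on $\Omega$,
\begin{equation}\label{J0}
|\nabla J_0|^2\leq C\,\ind{\delta\leq|H|\leq14\delta}\big(|\nabla V|^2+\ind{|V-H|\geq\delta}\big).
\end{equation}

Let $A=\{|H|>14\delta\}\cup\Omega^c$. We apply lemma~\ref{wtrace} to $G=\chi J_0e_A$, and identity \eqref{ground} to $J=\omega^{1/2}\chi J_0$. We have $\omega G^2=(Je_A)^2$ and $\omega|\nabla G|^2\leq2|\nabla(Je_A)|^2+2K^{-1/2}$. On $\Omega$, the $y$-marginal of $\mm_n$ is within a factor $\sqrt3$ of a constant multiple of $\mu_n$. We obtain
\begin{equation}\label{three}
(\E_0G)^2\leq CK^{-1/2}+C\int\omega|\nabla\chi|^2\,d\mm_n+C\int_\Omega\omega|\nabla J_0|^2\,d\mm_n.
\end{equation}
On $\Omega$ we have $\omega\leq Cn^{1/4}$ and $|\nabla\chi|^2\leq Cn^{-1/2}$, so the second term tends to $0$.

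Given $y\in\Omega$, the event $\{|u-H|\leq\delta/2\}$ has probability at least $1/2$. Restricting the last integral to this event thus costs at most a factor $2$. By \eqref{J0}, the third term of \eqref{three} is at most
\begin{equation}\label{last}
C\int_{\delta/2\leq|u|\leq15\delta}e^{-\Lambda_n(u)}\,\E_u\big[\omega\big(|\nabla V|^2+(V-u)^2\big)\big]\,du.
\end{equation}
Let $M=1+\int(y^4\wedge1)\,d\nu_n$. For $u$ in this range, $\Lambda_n(u)\geq c(M-1)$ and $y^2w_u(y)\leq C$. Hence $\E_u\omega^2\leq K+CM\leq CKM$. The derivative $k'$ vanishes outside $I$, and replacing a coordinate $y_i\in I$ by $0$ changes $\omega$ by at most $1$. By independence,
\[\E_u\big[\omega|\nabla V|^2\big]\leq C\sqrt{KM}\,K^{-2}\int_Ik'^2d\nu_n\leq C\sqrt{M/K}.\]
Next, \eqref{Lam} and \eqref{mean} give
\[|\E_uV-u|\leq\frac CK\Big(\int_Iy^2|k|\,d\nu_n+\nu_n(I^c)\Big)+\frac C{\sqrt n}\leq\frac{CM}{\sqrt K}.\]
Since $N(k)\leq C\sqrt{K+M}$, \eqref{ros} then yields $\|V-u\|_{L^4(Q_u)}\leq CM/\sqrt K$. By the Cauchy-Schwarz inequality, \eqref{last} is at most
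\[Ce^{-cM}M^{5/2}K^{-1/2}\leq CK^{-1/2}.\]

We have proved that $\E_0G\to0$. Under $Q_0$, $\vt\to1$ and $H\to0$ in probability, so $\chi J_0=1$ with probability tending to $1$. Thus $\E_0e_A\to0$, and the probability that $Y_n$ hits $A$ before time $T$ tends to $0$. As long as $Y_n(t)\notin A$, we have
\[\frac{|S_n(\sqrt n\,t)|}{n^{3/4}}=\s^2|\vt H|(Y_n(t))\leq21\s^2\delta.\]
Since $\delta$ is arbitrary, theorem~\ref{T1}(ii) follows.\qed

\section*{Appendix\\ Some classical results}

\textbf{Regular variation} (section~1.5 of~\cite{BGT}). Let $f$ be positive and continuous on $[1,\infty)$ and regularly varying with index $\beta$, which means that $f(\lambda x)/f(x)\to\lambda^\beta$ as $x\to\infty$ for all $\lambda>0$. This convergence is locally uniform in $\lambda$. Potter's bound states that, for every $\delta>0$, there is $c>0$ such that
\[\forall x,x'\geq1\qquad f(x)/f(x')\geq c\min\big((x/x')^{\beta-\delta},(x/x')^{\beta+\delta}\big).\]
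Karamata's theorem states that $xf(x)/|\beta+1|$ is equivalent to $\int_1^xf$ if $\beta>-1$, and to $\int_x^\infty f$ if $\beta<-1$. If $\beta=-1$, then $\int_1^xf$ is slowly varying and $xf(x)=o(\int_1^xf)$.\medskip

\textbf{Rosenthal's inequality}~\cite{Ros}. For independent centered variables $Z_i$ and $p\geq2$,
\[\E\Big|\sum Z_i\Big|^p\leq C_p\Big(\Big(\sum\E Z_i^2\Big)^{p/2}+\sum\E|Z_i|^p\Big).\]

\textbf{Muckenhoupt's inequality}~\cite{Muc}. If $p$ is positive and continuous on $[0,\eps]$ and $f\in H^1(0,\eps)$, then
\[\int_0^\eps(f-f(0))^2p\leq4\sup_{0<y<\eps}\Big(\int_y^\eps p\int_0^y\frac1p\Big)\int_0^\eps f'^2p.\]

\textbf{The Brascamp-Lieb inequality}~\cite{BrL}. Under a probability density $e^{-q}$ on an interval, with $q''\geq a>0$, one has $\Var f\leq a^{-1}\E f'^2$.\medskip

\textbf{Aldous' criterion}~\cite{Ald}. A uniformly bounded sequence of continuous adapted real processes $Z_n$ is tight in $C([0,T],\R)$ if $Z_n(\theta_n+h_n)-Z_n(\theta_n)\to0$ in probability for all stopping times $\theta_n\leq T$ and all positive constants $h_n\to0$.\medskip

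\textbf{Equilibrium potentials} (sections~2.1 and~4.2 of~\cite{FOT}). Let $A\subset\R^n$ be open, let $\theta_A$ be its hitting time by $Y_n$, and let $e_A(y)=\E[e^{-\theta_A}\,|\,Y_n(0)=y]$. Then $e_A$ minimizes $\|F\|_{n,1}$ among the functions $F\in H^1(\mu_n)$ with $F\geq1$ on $A$. In particular it is orthogonal, for this norm, to the functions which vanish on $A$. If $J$ is Lipschitz, has compact support and vanishes on $A$, orthogonality to $J^2e_A$ reads
\begin{equation}\label{ground}
\|Je_A\|_{n,1}^2=\frac12\int e_A^2\,|\nabla J|^2\,d\mu_n.
\end{equation}

\end{document}
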